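\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On the Sidelobe Limits of Random Communication Waveforms: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the no-go theorem of Zhang \emph{et al.} for the discrete periodic ambiguity function (DP-AF) of random communication waveforms. For sub-Gaussian constellations, that theorem prevents any orthonormal modulation from attaining the minimum expected sidelobe level (ESL) throughout a two-dimensional delay-Doppler region. The original proof rests on the Weyl--Heisenberg (WH) group. Ours rests on one scalar equation, which shows that minima at two adjacent Doppler bins force each basis vector to be an impulse. Since every nonzero delay moves an impulse, all minima then lie on the zero-delay cut. Neither a group nor a commutation relation is needed. For the fast-slow-time ambiguity function (FST-AF), we obtain the optimality of Orthogonal Frequency Division Multiplexing (OFDM) and Orthogonal Time Frequency Space (OTFS) modulation directly from the action of a shift on their basis vectors. This removes majorization from the argument and covers non-separable bases as well.
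\end{abstract}

\begin{IEEEkeywords}
ISAC, ambiguity function, expected sidelobe level, low-ambiguity zone, OFDM, OTFS.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{ntegrated} Sensing and Communication (ISAC) asks one transmitted signal both to deliver data and to locate targets. In a communication-centric design this signal consists mostly of payload, and the randomness that carries information also affects sensing \cite{DRT}. In particular, the ambiguity function (AF) \cite{Woodward}, whose sidelobes measure how strongly one target leaks into the delay-Doppler bin of another, changes from block to block. Modulation bases are therefore compared through the expected sidelobe level (ESL) and its sum over all sidelobe bins, the expected integrated sidelobe level (EISL).

For ranging with a cyclic prefix, Liu \emph{et al.} \cite{Liu} proved that OFDM minimizes the ESL at every lag under sub-Gaussian constellations. Zhang \emph{et al.} \cite{Zhang} then treated delay and Doppler jointly. Their central result, \cite[Theorem~1]{Zhang}, says that no basis diagonalizes the three shifts at a corner of a $2\times2$ block of bins, which rules out a two-dimensional zone of minimum ESL for the DP-AF. The proof shows that the diagonalized shifts form an Abelian subgroup of the finite WH group, extracts two generators of the whole group from the corner, and concludes from the fact that the whole group is not Abelian. For the FST-AF, \cite[Theorems~2 and~3]{Zhang} identify OFDM and OTFS as optimal for sub- and super-Gaussian constellations, respectively. These proofs use two further moment calculations, an $\ell_4$-norm optimization, and majorization.

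Common eigenvectors of delay-Doppler shifts are usually studied through commutation. This is the viewpoint of Howard, Calderbank, and Moran \cite{Howard}, and of the isotropy groups of radar waveforms in \cite{Mehrotra}. The closest subsequent work is that of Li, Du, and Zhu \cite{Li}, who classify the maximal sets of simultaneously diagonalizable shifts. The pairwise commutation criterion from which they start already yields a shorter proof of the no-go theorem than the one in \cite{Zhang}. It is the shortest route we know from the literature, and we spell it out in Remark~1 for comparison. Two questions remain:
\begin{itemize}
\item Can the no-go theorem be proved without knowing how two shifts multiply?
\item Can the optimal FST waveforms be recognized directly from their basis vectors?
\end{itemize}

For the first question, we compare two eigenvalue equations sample by sample. The delayed samples cancel, and what is left says that the eigenvector is an impulse. This proves the theorem from the definition of a shift alone. It also proves more, since one basis vector suffices and the third bin may lie anywhere at a different delay.

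For the second question, we observe that a nontrivial FST shift multiplies each OFDM basis vector by a phase, whereas it sends each OTFS basis vector to a different one. These are the two extreme cases of the same moment identity that governs the DP-AF. That identity is classical, and we include its short proof, so no result of another paper is assumed.

Sec.~\ref{sec:model} fixes the model. Sec.~\ref{sec:dp} proves the no-go theorem, Sec.~\ref{sec:fst} treats the FST-AF, and Sec.~\ref{sec:end} closes the paper.

\emph{Notations}: Bold lowercase and uppercase letters are vectors and matrices. The symbols $(\cdot)^\ast$, $(\cdot)^T$, $(\cdot)^H$, and $\otimes$ denote conjugate, transpose, conjugate transpose, and Kronecker product, and $\mathcal U(N)$ is the set of $N\times N$ unitary matrices. The samples $u[m]$ of $\mathbf u\in\mathbb C^N$ are indexed by $\mathbb Z_N=\{0,\ldots,N-1\}$, and all index arithmetic is cyclic. We put $\omega_N=e^{j2\pi/N}$. The impulse $\mathbf e_n$ has samples $\delta_{m,n}$, and the tone $\mathbf t_n$ has samples $\omega_N^{mn}/\sqrt N$. The tones are the columns of the inverse discrete Fourier transform matrix $\mathbf F_N^H$. The length of an impulse or tone is clear from context.

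\section{System Model and Performance Metrics}\label{sec:model}
\subsection{Signal Model}
We work in the setting of \cite{Zhang}. A block $\mathbf s$ of $L$ symbols is transmitted as $\mathbf x=\mathbf W\mathbf s$, where $\mathbf W=[\mathbf w_0,\ldots,\mathbf w_{L-1}]\in\mathcal U(L)$ is the modulation basis.

\begin{assumption}[Symbol Statistics]\label{as:symbols}
The symbols are independent and identically distributed, with
\begin{equation}
\mathbb E(s)=\mathbb E(s^2)=0,\quad \mathbb E(|s|^2)=1,\quad
\mathbb E(|s|^4)=\kappa<\infty.
\end{equation}
\end{assumption}
\noindent The constellation is called \emph{sub-Gaussian} if $\kappa<2$ and \emph{super-Gaussian} if $\kappa>2$.

\subsubsection{1D Signaling}
Here $L=N$ and we write $\mathbf U$ for the basis. Single-carrier (SC) modulation uses the impulses, and OFDM uses the tones. We take $N\ge2$, as is implicit in \cite{Zhang}, since for $N=1$ there is only one bin and no sidelobe.

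\subsubsection{2D Signaling}
Here $L=MN$, with $M$ blocks of $N$ samples each. The bases in \cite{Zhang} have the separable form $\mathbf V^T\otimes\mathbf U$ with $\mathbf V\in\mathcal U(M)$ and $\mathbf U\in\mathcal U(N)$. We allow every $\mathbf W\in\mathcal U(MN)$. The two bases of interest are
\begin{equation}
\mathbf W_{\rm OFDM}=\mathbf I_M\otimes\mathbf F_N^H,\qquad
\mathbf W_{\rm OTFS}=\mathbf F_M^H\otimes\mathbf I_N,
\end{equation}
whose columns are $\mathbf e_m\otimes\mathbf t_n$ and $\mathbf t_m\otimes\mathbf e_n$, respectively, for $m\in\mathbb Z_M$ and $n\in\mathbb Z_N$.

\subsection{Ambiguity Functions and Sidelobe Metrics}
\subsubsection{Preliminaries}
The cyclic delay and the Doppler shift are the unitary matrices defined by
\begin{equation}
(\mathbf J_{N,k}\mathbf u)[m]=u[m-k],\quad
(\mathbf D_{N,q}\mathbf u)[m]=\omega_N^{qm}u[m].
\end{equation}
On impulses and tones they act as
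\begin{equation}\label{eq:action}
\begin{aligned}
\mathbf J_{N,k}\mathbf e_n&=\mathbf e_{n+k}, &
\mathbf D_{N,q}\mathbf e_n&=\omega_N^{qn}\mathbf e_n,\\
\mathbf J_{N,k}\mathbf t_n&=\omega_N^{-kn}\mathbf t_n, &
\mathbf D_{N,q}\mathbf t_n&=\mathbf t_{n+q}.
\end{aligned}
\end{equation}

\subsubsection{DP-AF}
For $(k,q)\in\mathbb Z_N^2$, let $\mathbf G_{k,q}=\mathbf D_{N,q}\mathbf J_{N,k}$, that is,
\begin{equation}\label{eq:G}
(\mathbf G_{k,q}\mathbf u)[m]=\omega_N^{qm}u[m-k].
\end{equation}
The DP-AF of a 1D signal is $\mathcal A_{\rm DP}(k,q)=\mathbf x^H\mathbf G_{k,q}^H\mathbf x$.

\subsubsection{FST-AF}
For $(k,q)\in\mathbb Z_N\times\mathbb Z_M$, let $\mathbf H_{k,q}=\mathbf D_{M,q}\otimes\mathbf J_{N,k}$. The FST-AF of a 2D signal is $\mathcal A_{\rm FST}(k,q)=\mathbf x^H\mathbf H_{k,q}^H\mathbf x$.

In either model, the sidelobe bins are those with $(k,q)\ne(0,0)$. The ESL at such a bin is $\mathbb E(|\mathcal A(k,q)|^2)$, and the EISL is the sum of these values. Both $\mathbf G_{k,q}$ and $\mathbf H_{k,q}$ have trace zero at every sidelobe bin. Indeed, their diagonals vanish if $k\ne0$, while for $k=0$ and $q\ne0$ the Doppler phases sum to zero.

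\section{The No-Go Theorem for the DP-AF}\label{sec:dp}
\subsection{Main Results}
We first recall why minimum sidelobes are a question about eigenvectors. The following is a special case of a standard identity for random quadratic forms \cite[Eq.~(1.15)]{Bai}. Versions for sidelobes appear in \cite{Liu,Zhang,Xiong}.

\begin{proposition}[Moment Identity]\label{prop:moment}
Let $\mathbf G\in\mathcal U(L)$ have trace zero, and let $\mathbf x=\mathbf W\mathbf s$. Then
\begin{equation}\label{eq:moment}
\mathbb E(|\mathbf x^H\mathbf G^H\mathbf x|^2)=L+(\kappa-2)\rho,\quad
\rho:=\sum_{n}|\mathbf w_n^H\mathbf G\mathbf w_n|^2.
\end{equation}
Moreover, $0\le\rho\le L$, with $\rho=L$ exactly when $\mathbf W^H\mathbf G\mathbf W$ is diagonal.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:moment}.
\end{proof}

Every unitary matrix has an orthonormal eigenbasis. Hence, for $\kappa<2$, the smallest possible ESL at any given sidelobe bin of the DP-AF is $(\kappa-1)N$, and $\mathbf U$ attains it if and only if the bin lies in
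\begin{equation}
\mathcal I_{\mathbf U}:=\{(k,q)\in\mathbb Z_N^2:
\mathbf U^H\mathbf G_{k,q}\mathbf U\text{ is diagonal}\}.
\end{equation}
Membership in $\mathcal I_{\mathbf U}$ means that every column of $\mathbf U$ is an eigenvector of $\mathbf G_{k,q}$. We can now state the main theorem, whose second assertion is \cite[Theorem~1]{Zhang}. Its proof uses only \eqref{eq:G}.

\begin{thm}[No-Go Theorem]\label{thm:nogo}
Let $a,b,c,d\in\mathbb Z_N$ with $c\ne a$. Then $\mathbf G_{a,b}$, $\mathbf G_{a,b+1}$, and $\mathbf G_{c,d}$ have no common eigenvector. In particular, for every $\mathbf U\in\mathcal U(N)$ and every $(a,b)\in\mathbb Z_N^2$, at least one of
\[
(a,b),\quad(a,b+1),\quad(a+1,b)
\]
lies outside $\mathcal I_{\mathbf U}$.
\end{thm}
\begin{proof}
Suppose that $\mathbf u\ne\mathbf 0$ is a common eigenvector, with $\mathbf G_{a,b}\mathbf u=\lambda\mathbf u$ and $\mathbf G_{a,b+1}\mathbf u=\mu\mathbf u$. By \eqref{eq:G}, for every $m\in\mathbb Z_N$,
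\begin{equation}\label{eq:key}
\mu\,u[m]=\omega_N^{m}\cdot\omega_N^{bm}u[m-a]=\lambda\omega_N^{m}\,u[m].
\end{equation}
Shifts preserve energy, so $\lambda\ne0$ and the $N$ numbers $\lambda\omega_N^m$ are distinct. At most one of them equals $\mu$, so $\mathbf u$ has exactly one nonzero sample. Since $\mathbf G_{k,q}$ moves that sample by $k$ positions, $\mathbf u$ is an eigenvector of $\mathbf G_{k,q}$ only if $k=0$. Thus $a=0=c$, a contradiction. For the second assertion, take $(c,d)=(a+1,b)$ and any column of $\mathbf U$.
\end{proof}

\textbf{Remark 1}. For comparison, the route through commutation runs as follows. Simultaneously diagonalizable matrices commute, and the WH multiplication law shows that $\mathbf G_{k,q}$ and $\mathbf G_{k',q'}$ commute precisely when
\begin{equation}\label{eq:commute}
kq'-k'q\equiv0\pmod N;
\end{equation}
see \cite[Appendix~D]{Zhang} and \cite[Proposition~1]{Li}. The three pairs of bins in the corner give $a\equiv0$, $b\equiv0$, and $a+b+1\equiv0$, which are incompatible. That deduction is also brief once \eqref{eq:commute} has been derived. The proof above dispenses with the passage to commuting matrices, the multiplication law, and the congruences, and it identifies the eigenvector along the way. Reading the support of an eigenvector from a diagonal matrix is a familiar step, applied to a pure Doppler shift in \cite[Appendix~C]{Li}. The point of \eqref{eq:key} is that two adjacent bins make this step available at any delay.

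To express the theorem in terms of sidelobes, call a set of bins a \emph{2D region} if it is connected by unit steps in delay or in Doppler, and contains at least two delay indices and at least two Doppler indices. Any three bins of a $2\times2$ block form such a region.

\begin{corollary}\label{cor:zone}
For a sub-Gaussian constellation, no basis attains the minimum ESL of the DP-AF at all sidelobe bins of a 2D region.
\end{corollary}
\begin{proof}
Otherwise the region lies in $\mathcal I_{\mathbf U}$, since $(0,0)$ always belongs to that set. A path in the region between two different Doppler indices contains a pair $(a,b),(a,b+1)$. The region also contains a bin $(c,d)$ with $c\ne a$. This contradicts Theorem~\ref{thm:nogo}.
\end{proof}

The no-go theorem is accompanied in \cite[Propositions~3 and~4]{Zhang} by two facts on the number and spacing of the minima. Our proofs do not use them. We record them for completeness, with standard arguments for which we claim no novelty.

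\begin{proposition}\label{prop:geometry}
The set $\mathcal I_{\mathbf U}$ has at most $N$ elements. Any three of them, viewed as integer points, are collinear or span a triangle of area at least $N/2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:geometry}.
\end{proof}

\subsection{Case Study}
By \eqref{eq:action}, $\mathcal I_{\mathbf U}$ is the zero-delay cut for SC and the zero-Doppler cut for OFDM. Equation \eqref{eq:key} and its analogue for tones show that no other waveform has even two adjacent bins in $\mathcal I_{\mathbf U}$.

\begin{corollary}
Up to the order and phases of its columns, $\mathbf U$ is the SC basis if $\mathcal I_{\mathbf U}$ contains a pair $(a,b),(a,b+1)$, and is the OFDM basis if $\mathcal I_{\mathbf U}$ contains a pair $(a,b),(a+1,b)$.
\end{corollary}
\begin{proof}
In the first case, \eqref{eq:key} makes every column a multiple of an impulse. In the second, expand a column as $\sum_n v[n]\mathbf t_n$, and let $\lambda,\mu$ be its eigenvalues for $\mathbf G_{a,b},\mathbf G_{a+1,b}$. Since $\mathbf G_{k,q}\mathbf t_n=\omega_N^{-kn}\mathbf t_{n+q}$, comparing coefficients of $\mathbf t_{n+b}$ gives
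\begin{equation}
\mu\,v[n+b]=\omega_N^{-(a+1)n}v[n]=\lambda\omega_N^{-n}\,v[n+b].
\end{equation}
Hence exactly one coefficient is nonzero. In both cases, orthonormality forces each impulse or tone to occur once, with a factor of unit modulus.
\end{proof}

\textbf{Remark 2}. Theorem~\ref{thm:nogo} does not involve the constellation, but Corollary~\ref{cor:zone} needs $\kappa<2$. For $\kappa>2$, \eqref{eq:moment} bounds the ESL below by $N$. SC has $\rho=0$, and thus attains this bound, at every bin with $k\ne0$. These bins form a 2D region when $N\ge3$. The statement on super-Gaussian low-ambiguity regions in \cite[Remark~4]{Zhang} therefore cannot be read as excluding zones of minimum ESL.

\section{Optimal Signaling for the FST-AF}\label{sec:fst}
The next theorem contains \cite[Theorems~2 and~3]{Zhang} as the case of separable bases.

\begin{thm}\label{thm:fst}
Among all $\mathbf W\in\mathcal U(MN)$, the ESL at every sidelobe bin of the FST-AF is minimized by OFDM if $\kappa<2$ and by OTFS if $\kappa>2$. The minimum values are $(\kappa-1)MN$ and $MN$, respectively. The same waveforms minimize the EISL.
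\end{thm}
\begin{proof}
Fix $(k,q)\ne(0,0)$. By Proposition~\ref{prop:moment} with $\mathbf G=\mathbf H_{k,q}$, the ESL equals $MN+(\kappa-2)\rho$ with $0\le\rho\le MN$. By \eqref{eq:action},
\begin{subequations}
\begin{align}
\mathbf H_{k,q}(\mathbf e_m\otimes\mathbf t_n)
&=\omega_M^{qm}\omega_N^{-kn}\,\mathbf e_m\otimes\mathbf t_n,\\
\mathbf H_{k,q}(\mathbf t_m\otimes\mathbf e_n)
&=\mathbf t_{m+q}\otimes\mathbf e_{n+k}.
\end{align}
\end{subequations}
Each OFDM column is an eigenvector, so $\rho=MN$, which is optimal for $\kappa<2$. Each OTFS column is sent to a different, hence orthogonal, column, so $\rho=0$, which is optimal for $\kappa>2$. Summing over the $MN-1$ sidelobe bins proves the claim for the EISL.
\end{proof}

\textbf{Remark 3}. The bounds $0\le\rho\le L$ were already used for the DP-AF in \cite{Zhang}, and the upper bound for ranging in \cite[Theorem~2]{Liu}. The saving here comes from keeping the FST-AF as a quadratic form in a unitary matrix, so that the same bounds apply. The separate moment calculations and the majorization argument of \cite[Appendices~G, H, and~J]{Zhang} are then not needed to establish optimality.

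\section{Conclusions}\label{sec:end}
The no-go theorem for the DP-AF follows from two facts: a common eigenvector of two Doppler-adjacent shifts is an impulse, and a nonzero delay moves an impulse. The same reasoning shows that, for sub-Gaussian constellations, only SC and OFDM attain the minimum ESL at two adjacent bins. For the FST-AF, every nontrivial shift fixes the OFDM basis vectors up to phase and permutes the OTFS basis vectors without fixed points. The two waveforms therefore sit at opposite ends of the range of ESL values open to any unitary modulation.

\appendices
\section{Proof of Proposition \ref{prop:moment}}\label{app:moment}
The matrix $\mathbf A=\mathbf W^H\mathbf G\mathbf W$, with entries $a_{m,n}$, is unitary and has trace zero. Its squared entry moduli sum to $L$, of which $\rho$ lies on the diagonal and $L-\rho$ off it. This gives $0\le\rho\le L$ and the condition for $\rho=L$.

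Put $z_{m,n}=s_m^\ast s_n-\delta_{m,n}$. Since $\operatorname{Tr}\mathbf A=0$,
\begin{equation}
(\mathbf x^H\mathbf G^H\mathbf x)^\ast=\mathbf s^H\mathbf A\mathbf s
=\sum_{m,n}a_{m,n}z_{m,n}.
\end{equation}
We claim that $\mathbb E(z_{m,n}z_{m',n'}^\ast)=0$ for $(m,n)\ne(m',n')$. If $\{m,n\}\ne\{m',n'\}$, some symbol occurs in only one of the two factors, and averaging over that symbol first gives zero by Assumption~\ref{as:symbols}. Otherwise $(m',n')=(n,m)$ with $m\ne n$, and the expectation is $\mathbb E(s_m^2)^\ast\,\mathbb E(s_n^2)=0$. Finally, $\mathbb E(|z_{m,n}|^2)$ equals $\kappa-1$ for $m=n$ and $1$ for $m\ne n$. Therefore
\begin{equation}
\mathbb E(|\mathbf s^H\mathbf A\mathbf s|^2)=(\kappa-1)\rho+(L-\rho),
\end{equation}
which is \eqref{eq:moment}.

\section{Proof of Proposition \ref{prop:geometry}}\label{app:geometry}
For a column $\mathbf u$ of $\mathbf U$, Parseval's relation in $q$ gives Moyal's identity
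\begin{equation}
\sum_{k,q}|\mathbf u^H\mathbf G_{k,q}\mathbf u|^2
=N\sum_{k,m}|u[m]|^2|u[m-k]|^2=N.
\end{equation}
Each bin of $\mathcal I_{\mathbf U}$ contributes $1$ to the left side, so there are at most $N$ of them.

For the area we use commutation, as in \cite{Zhang}. By \eqref{eq:G}, $\mathbf G_{k,q}\mathbf G_{k',q'}=\omega_N^{-kq'}\mathbf G_{k+k',q+q'}$. Matrices diagonalized by $\mathbf U$ commute, so any two bins of $\mathcal I_{\mathbf U}$ satisfy \eqref{eq:commute}. Twice the signed area of the triangle with vertices $(k_i,q_i)$, $i\in\mathbb Z_3$, is $\sum_i(k_iq_{i+1}-k_{i+1}q_i)$, which is thus a multiple of $N$. The area is consequently zero or at least $N/2$.

\end{document}
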